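\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Trimmed Simes Tests for Any Number of\\ Arbitrarily Correlated Normal Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-sided Simes test can exceed its nominal level when some of the test statistics are negatively correlated. For two normal statistics, Brannath, Bretz, Maurer and Sarkar restored validity by trimming: the critical values are kept, but no rejection is made if a statistic points too far in the wrong direction. We extend this remedy to any number of hypotheses. Suppose that rejection is withheld whenever some p-value is at least $1-\beta$. We prove that $\beta=(2+o(1))\alpha$, as $\alpha\to0$, gives size at most $\alpha$ simultaneously for all dimensions, correlation matrices and weights, and that this order is optimal up to a factor $\log(1/\alpha)$. We also obtain explicit trimming levels for conventional $\alpha$. At $\alpha=0.025$, the choice $\beta=1/4$ is valid for the Simes and Hommel procedures, and $\beta=0.05$ for the Hochberg procedure, in every dimension.
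\end{abstract}

\section{Introduction}

The test of \citet{simes} is among the most widely used ways of combining p-values. It rejects the intersection of $m$ null hypotheses if the ordered p-values satisfy $P_{(k)}\le k\alpha/m$ for some $k$. The procedures of \citet{hochberg} and \citet{hommel}, both standard in clinical trials with several endpoints, are derived from it. The test is exact under independence and valid under positive dependence \citep{sarkar,by}.

We observe $Z\sim N_m(\theta,\Sigma)$, where $\Sigma$ is an unknown and possibly singular correlation matrix, and test $H_i:\theta_i\le0$ with the p-values $P_i=1-\Phi(Z_i)$. If $\Sigma$ has negative entries, the Simes test can have size larger than $\alpha$, already for $m=2$ \citep{hr,sc}. One remedy is to lower the critical values, at a cost in power under every alternative.

\citet{bbms} proposed a different remedy for $m=2$. Their \emph{trimmed} test keeps the critical values and adds the requirement, for equal weights, that both p-values be below $1-\alpha/2$. This costs little when all effects are favorable. It is also natural in a trial, where benefit would seldom be claimed if another endpoint showed clear harm. They proved that the trimmed test has level $\alpha$ for every correlation. Related tests for two and three endpoints were given by \citet{ristl}.

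There are two obstacles to an extension to general $m$. (i) The proof of \citet{bbms} uses the \emph{two-sided} Simes inequality at level $2\alpha$, which is unproved for general Gaussian vectors. (ii) The obvious generalization, which trims at $1-\alpha/m$, is invalid for large $m$ (Theorem~\ref{thm:lower} below).

The closest recent results are as follows. \citet{zhang} proved the two-sided inequality for $m=3$ at levels very near $0.05$. He also proved it for each fixed $m$ below an unspecified level $a_m$, and for large $m$ under sparsity or block conditions. In these cases the argument of \citet{bbms} shows that trimming at $1-\alpha$ is valid. \citet{wei} obtained bounds that hold for every $m$ and $\Sigma$, namely $e\alpha$ for the two-sided test and $2e\alpha$ for the one-sided test. \citet{gt} and \citet{crw} studied the Hochberg and Simes procedures under specific forms of negative dependence. To our knowledge, no trimmed Simes test has been shown to have level $\alpha$ for all $m$ and $\Sigma$.

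In this paper, we establish such tests without using the two-sided inequality. We condition on one statistic and compare the vector of regression residuals with its negative. The conditional error can exceed its nominal share only if a negatively correlated statistic has a large positive residual. After reflection that residual is large and negative, so the reflected sample is trimmed and contributes no error. What must be proved is that this saving covers the excess, which can grow like $\log m$ for an individual sample.

The remainder of the article has the following plan. Section~\ref{sec:method} sets up the reflection argument and applies it for a given $m$. Section~\ref{sec:any} contains the main results, which are free of $m$. Section~\ref{sec:fwer} treats familywise error control, Section~\ref{sec:num} gives numerical trimming levels, and Section~\ref{sec:disc} states what remains open. Proofs are collected in the Appendix.

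\smallskip
{\bf Notations:} Let $\phi$ be the standard normal density, $\Pb=1-\Phi$, and $z(t)=\Pb^{-1}(t)$. We write
\[
z=z(\alpha),\qquad c=z(\beta),\qquad \Delta=z-c .
\]
Except in Theorem~\ref{thm:lower}, we assume $0<\alpha\le\beta<1/2$, so that $z\ge c>0$. The normal hazard $\lambda=\phi/\Pb$ satisfies $0<\lambda'<1$, and $x\le\lambda(x)\le x+1$ for $x\ge0$. Consequently, for all real $x$ and $r\ge0$,
\begin{equation}\label{eq:haz}
e^{-r\lambda(x+r)}\le \Pb(x+r)/\Pb(x)\le e^{-rx},
\end{equation}
and the middle ratio is nonincreasing in $x$. Finally, $\mathsf H_m=\sum_{k=1}^m1/k$.

\section{The Reflection Methodology}\label{sec:method}

\subsection{The trimmed Simes test}

Fix weights $\pi_i\ge0$ with $\sum_i\pi_i=1$, and let
\[
F(t)=\sum_{i=1}^m\pi_i\one\{P_i\le t\},\qquad R=\max\{t\in[0,\alpha]:t\le\alpha F(t)\}.
\]
The weighted Simes test rejects when $R>0$. The ordinary test has $\pi_i=1/m$.

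\begin{definition}
(Trimmed Simes test) The Simes test with trimming level $\beta$ rejects on the event
\[
\cT_{\alpha,\beta}=\{R>0\}\cap\{P_i<1-\beta\ \text{for all } i\}.
\]
The pair $(\alpha,\beta)$ is \emph{universally valid} if $\PP(\cT_{\alpha,\beta})\le\alpha$ for every $m$, every correlation matrix $\Sigma$, all weights, and all $\theta\le0$.
\end{definition}

A smaller $\beta$ means less trimming and more power. Since $\cT_{\alpha,\beta}$ is an increasing event in $Z$, it suffices to consider $\theta=0$, and we do so until Section~\ref{sec:fwer}.

\subsection{Conditioning on one statistic}

We divide a rejection among the rejected hypotheses, as in \citet{by} and \citet{br}. We then vary one statistic with its regression residuals held fixed, as in \citet{fl}.

Fix $i$, and put $\rho_l=\Sigma_{il}$ and $s_l=(1-\rho_l^2)^{1/2}$. Write
\[
Z_l=\rho_lZ_i+s_l\xi_l,\qquad l=1,\dots,m,
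\]
where $\xi$ is a centered Gaussian vector with unit variances, independent of $Z_i$. When $s_l=0$, we take $\xi_l$ to be an auxiliary independent standard normal variable. Call $l$ \emph{discordant} if $\rho_l<0$, and define
\[
Y=\max_{l\ \mathrm{discordant}}\xi_l,\qquad
Y^-=\max_{l\ \mathrm{discordant}}(-\xi_l),\qquad q=\PP(Y\ge c),
\]
with $\max\emptyset=-\infty$. By reflection, $Y$ and $Y^-$ have the same distribution.

For fixed $\xi$ and $p\in(0,\alpha]$, let $R(p)$ be the value of $R$ when $Z_i=z(p)$. Let $R^+(p)$ be the same quantity after all discordant p-values are replaced by one. Then $R^+\le R$, and $R^+$ is nonincreasing in $p$. Set
\[
S=\int_0^\alpha\frac{\one\{p\le R(p)\}}{R(p)}\,dp,\qquad
\cW=\{p:R^+(p)<p\le R(p)\},\qquad
X=\int_{\cW}\frac{dp}{R(p)},
\]
with $0/0=0$. Thus $\cW$ is the set of p-values at which $H_i$ is rejected only with the help of discordant statistics. We attach a subscript $i$ to these quantities when needed.

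\begin{lemma}\label{lem:basic}
The size of the trimmed test satisfies
\begin{equation}\label{eq:size}
\PP(\cT_{\alpha,\beta})\le\alpha\sum_{i=1}^m\pi_i\,\EE\big[S_i\,\one\{Y_i^-<c\}\big].
\end{equation}
For each $i$, we have $S\le1+X$ and $R(p)\ge\Pb(Y)$ for all $p\in\cW$. Moreover,
\begin{equation}\label{eq:g}
X\le g(Y),\qquad\text{where}\quad g(y)=\Big\{1+\log\frac{\alpha}{\Pb(y)}\Big\}\one\{y\ge z\}.
\end{equation}
\end{lemma}

Since $\PP(Y^-<c)=1-q$, Lemma~\ref{lem:basic} shows that the trimmed test has level $\alpha$ as soon as
\begin{equation}\label{eq:goal}
\EE\big[X\,\one\{Y^-<c\}\big]\le q\qquad\text{for every } i.
\end{equation}
The left side bounds the excess error due to negative correlation, and the right side is the saving due to trimming.

\subsection{Comparing a sample with its reflection}

The next lemma relates the two sides of \eqref{eq:goal} without reference to the number of discordant statistics or to their correlations.

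\begin{lemma}\label{lem:reflect}
Let $r\ge0$. If $q=\Pb(u)$ for a real number $u$, then
\begin{equation}\label{eq:min}
\PP(Y\ge c+r,\ Y^-<c)\le\min\{\Pb(u+r),\Phi(u)\}.
\end{equation}
In all cases,
\begin{equation}\label{eq:odds}
\PP(Y\ge c+r,\ Y^-<c)\le\frac{\Pb(r/2)}{\Phi(r/2)}\,q .
\end{equation}
\end{lemma}

Together with the elementary bound $S\le\mathsf H_m$, this gives a trimming level for each $m$.

\begin{theorem}\label{thm:finite}
For equal weights, $\PP(\cT_{\alpha,\beta})\le\alpha$ for every $m\times m$ correlation matrix provided that
\[
\Pb(\Delta/2)\le1/\mathsf H_m .
\]
In particular, $\beta=\alpha$ is valid for $m\le3$ at every level $\alpha<1/2$.
\end{theorem}

\section{Trimmed Tests for Arbitrarily Many Hypotheses}\label{sec:any}

\subsection{An explicit criterion}

The trimming level in Theorem~\ref{thm:finite} deteriorates as $m$ grows. The bound \eqref{eq:g} removes this dependence, because a large excess requires a large value of $Y$. For $d\ge\Delta/2$, define
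\begin{align}
Q(d)&=\int_d^\infty\Big\{2+\lambda(z)(x+d-\Delta)+\tfrac12(x+d-\Delta)^2\Big\}\phi(x)\,dx\notag\\
&=\Pb(d)\Big\{\tfrac52+\lambda(z)(d-\Delta)+\tfrac12(d-\Delta)^2\Big\}
+\phi(d)\Big\{\lambda(z)+\tfrac32d-\Delta\Big\}.\label{eq:Q}
\end{align}

\begin{theorem}\label{thm:explicit}
If $\sup_{d\ge\Delta/2}Q(d)\le1$, then $(\alpha',\beta)$ is universally valid for every $\alpha'\in(0,\alpha]$. The condition holds for
\[
(\alpha,\beta)=(0.01,\,1/6),\quad(0.025,\,1/4),\quad(0.05,\,1/3).
\]
\end{theorem}

In particular, at any level up to $0.05$, the Simes test is valid under every correlation matrix if one also requires all $m$ estimated effects to have the favorable sign.

\subsection{The order of the trimming level}

The bound \eqref{eq:g} ignores the weights of the discordant statistics. It is wasteful when a few of them, with negligible total weight, are very large. To obtain a trimming level proportional to $\alpha$, we need a second bound on $X$. Let
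\[
T=\sup_{\Pb(3z)\le t\le1}\ \frac{\alpha}{t}\sum_{l=1}^m\pi_l\one\{\Pb(\xi_l)\le t\}.
\]
If $T$ is small, the residuals alone are far from causing a rejection. Most of a rejected set must then be positively correlated with $Z_i$. A slight increase of $Z_i$ makes this part of the set reject by itself, so $\cW$ is short on the logarithmic scale.

\begin{lemma}\label{lem:window}
If $z\ge1$, then $X\le2016z^2T+\alpha$ on the event $\{Y\le3z\}$. Consequently,
\[
\EE\big[X\,\one\{Y\le3z\}\big]\le C_1\alpha z^4,\qquad C_1=20161 .
\]
\end{lemma}

We use Lemma~\ref{lem:window} when $q$ is large compared with $\alpha z^4$, and \eqref{eq:g} otherwise. This leads to the main result.

\begin{theorem}\label{thm:main}
For every $\kappa>2$ there is an $\alpha_\kappa>0$, depending only on $\kappa$, such that $(\alpha,\kappa\alpha)$ is universally valid for all $\alpha\le\alpha_\kappa$.
\end{theorem}

The size bound in Theorem~\ref{thm:main} is $\alpha$ with no remainder, and $\alpha_\kappa$ does not depend on $m$ or $\Sigma$. Passing from two hypotheses to arbitrarily many thus changes the trimming level $\alpha/2$ of \citet{bbms} only by a constant factor. The next result shows that at most a logarithmic factor can be gained.

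\begin{theorem}\label{thm:lower}
There are absolute constants $\varepsilon_0,\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$ and $\beta\le\varepsilon_0\alpha/\log(1/\alpha)$, then for every even $m$ there is a correlation matrix under which the equally weighted test has $\PP(\cT_{\alpha,\beta})>\alpha$. In particular, at these levels $\beta=\alpha/m$ is invalid for all sufficiently large even $m$.
\end{theorem}

\section{Controlling the Familywise Error Rate}\label{sec:fwer}

A practitioner usually wants decisions on the individual hypotheses. Given a multiple testing procedure, define its $\beta$-trimmed version as follows: reject nothing if $\max_iP_i\ge1-\beta$, and otherwise apply the procedure unchanged. Recall that the Hochberg procedure rejects the hypotheses with the $J$ smallest p-values, where $J$ is the largest $j$ with $P_{(j)}\le\alpha/(m-j+1)$, or zero if there is none. The Hommel procedure is the closed testing procedure with Simes local tests.

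\begin{theorem}\label{thm:fwer}
Let $\theta\in\mathbb R^m$ and the correlation matrix $\Sigma$ be arbitrary.

(a) If $(\alpha,\beta)$ is universally valid or satisfies the condition of Theorem~\ref{thm:finite}, then the $\beta$-trimmed Hommel procedure has familywise error rate at most $\alpha$.

(b) If $\Delta\ge0.28$, then the $\beta$-trimmed Hochberg procedure has familywise error rate at most $\alpha$ for every $m$.
\end{theorem}

For example, the Hochberg procedure at the one-sided level $0.025$ is valid under every correlation matrix, provided that no claim is made when some endpoint is significantly worse at the unadjusted one-sided level $0.05$.

\section{Numerical Trimming Levels}\label{sec:num}

Table~\ref{tab:levels} lists values of $\beta$ that are valid under every correlation matrix. The first three columns of trimming levels come from Theorem~\ref{thm:finite}, the fourth from Theorem~\ref{thm:explicit}, and the last from Theorem~\ref{thm:fwer}(b). Decimal entries are rounded upward.

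\begin{table}[h]
\centering
\caption{Valid trimming levels $\beta$.}\label{tab:levels}
\begin{tabular}{lccccc}
\toprule
&\multicolumn{4}{c}{Simes and Hommel}&Hochberg\\
\cmidrule(lr){2-5}\cmidrule(lr){6-6}
$\alpha$&$m\le3$&$m\le5$&$m\le10$&all $m$&all $m$\\
\midrule
0.01 &0.010&0.023&0.066&1/6&0.021\\
0.025&0.025&0.050&0.127&1/4&0.047\\
0.05 &0.050&0.092&0.204&1/3&0.087\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

Trimming makes the one-sided Simes, Hommel and Hochberg procedures valid for any number of arbitrarily correlated normal statistics, with their critical values unchanged. It is suited to problems in which all effects are expected to be favorable or the statistics are strongly related. When many nearly independent statistics have mean zero, a large p-value is likely to occur by chance, and trimming is costly.

Several questions are not settled here. The smallest universally valid $\beta$ lies between $\varepsilon_0\alpha/\log(1/\alpha)$ and $(2+o(1))\alpha$, and we have not determined its exact order. We have not proved that $\beta=\alpha$ is valid for $m\ge4$. That would follow from the two-sided Simes conjecture, which remains open. Finally, our proofs assume known marginal variances.

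\section{Appendix}
\subsection{Proofs}

{\noindent\bf Proof of Lemma \ref{lem:basic}.}
Maximality of $R$ gives $R=\alpha F(R)$. Hence
\[
\one\{R>0\}=\alpha\sum_i\pi_i\frac{\one\{P_i\le R\}}{R}.
\]
Consider the $i$th term, which vanishes unless $Z_i\ge z\ge c$. In that case, if $\xi_l\le-c$ for a discordant $l$, then
\[
Z_l\le-c(|\rho_l|+s_l)\le-c,
\]
and the sample is trimmed. So on $\cT_{\alpha,\beta}$ the $i$th term can be nonzero only if $Y_i^-<c$. Since $P_i$ is uniform and independent of $\xi$, integrating over $P_i$ gives \eqref{eq:size}.

Because $R^+$ is nonincreasing, the set $\{p:p\le R^+(p)\}$ is empty or an interval with endpoints $0$ and $p^*$. In the latter case, $R^+(p)\ge R^+(p')\ge p'$ whenever $p<p'<p^*$, so $R^+(p)\ge p^*$ for $p<p^*$. Therefore
\begin{equation}\label{eq:mono}
\int_0^\alpha\frac{\one\{p\le R^+(p)\}}{R^+(p)}\,dp\le1 .
\end{equation}
As $R\ge R^+$, this proves $S\le1+X$.

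If $p\in\cW$, then $R(p)>R^+(p)$, so some discordant $l$ has $P_l\le R(p)$. It follows that $s_l\xi_l\ge Z_l\ge z(R(p))>0$, and hence $Y\ge z(R(p))\ge z$. Thus $R(p)\ge\Pb(Y)$, and $\cW$ is empty when $Y<z$. When $Y\ge z$,
\[
X\le\int_0^\alpha\frac{dp}{\max\{p,\Pb(Y)\}}=g(Y).
\]
\qed

\medskip
{\noindent\bf Proof of Lemma \ref{lem:reflect}.}
We use the Gaussian isoperimetric inequality \citep{borell,st}. It states that if a Borel set has standard Gaussian measure $\Phi(u)$, then its Euclidean $r$-neighborhood has measure at least $\Phi(u+r)$.

Write $\xi_l=\langle v_l,G\rangle$ with unit vectors $v_l$ and a standard Gaussian vector $G$. Then $Y$ is a $1$-Lipschitz function of $G$, so the $r$-neighborhood of $\{Y<c\}$ is contained in $\{Y<c+r\}$. Hence $\PP(Y\ge c+r)\le\Pb(u+r)$. Also $\PP(Y^-<c)=\Phi(u)$, which proves \eqref{eq:min}.

If $q\in\{0,1\}$, the left side of \eqref{eq:odds} is zero. Otherwise, divide \eqref{eq:min} by $q=\Pb(u)$. The ratio $\Pb(u+r)/\Pb(u)$ is nonincreasing in $u$, and $\Phi(u)/\Pb(u)$ is increasing. Both equal $\Pb(r/2)/\Phi(r/2)$ at $u=-r/2$, so their minimum never exceeds this value.
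\qed

\medskip
{\noindent\bf Proof of Theorem \ref{thm:finite}.}
With equal weights, $R$ is a multiple of $\alpha/m$. If $(k-1)\alpha/m<p\le k\alpha/m$ and $p\le R(p)$, then $R(p)\ge k\alpha/m$. Hence $S\le\mathsf H_m$. By Lemma~\ref{lem:basic}, $S\le1$ when $Y<z$. Applying \eqref{eq:odds} with $r=\Delta$, we obtain, with $B=\mathsf H_m$,
\begin{equation}\label{eq:B}
\EE\big[S\,\one\{Y^-<c\}\big]\le1-q+(B-1)\frac{\Pb(\Delta/2)}{\Phi(\Delta/2)}\,q .
\end{equation}
The right side is at most one if $\Pb(\Delta/2)\le1/B$, and \eqref{eq:size} gives the claim. The last assertion follows from $\mathsf H_3<2$.
\qed

\medskip
{\noindent\bf Proof of Theorem \ref{thm:explicit}.}
We show that $A:=\EE[g(Y)\one\{Y^-<c\}]\le q$. This gives \eqref{eq:goal} at level $\alpha$. It also gives \eqref{eq:goal} at every smaller level, since $g$ is pointwise nondecreasing in $\alpha$.

If $q\in\{0,1\}$, then $A=0$, so let $q=\Pb(u)$. We have $g(z)=1$ and $g'(z+\delta)=\lambda(z+\delta)\le\lambda(z)+\delta$. By \eqref{eq:min},
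\begin{equation}\label{eq:A}
A\le\mu_u(0)+\int_0^\infty\{\lambda(z)+\delta\}\,\mu_u(\delta)\,d\delta,\qquad
\mu_u(\delta)=\min\{\Pb(u+\Delta+\delta),\Phi(u)\}.
\end{equation}
For $u\ge-\Delta/2$ the minimum is attained by its first entry, and $\mu_u(\delta)/\Pb(u)$ is nonincreasing in $u$. It therefore suffices to bound the right side of \eqref{eq:A} by $\Pb(u)$ when $u=-d$ with $d\ge\Delta/2$.

In that case $\mu_u(\delta)=\PP(G\ge d,\ G+d-\Delta\ge\delta)$ for a standard normal $G$. The right side of \eqref{eq:A} then equals
\[
Q(d)-\Pb(d)\le1-\Pb(d)=\Pb(u),
\]
as required.

It remains to verify the three pairs. Differentiation gives $Q'(d)=\phi(d)D(d)$, where
\[
D(d)=\frac{\lambda(z)+d-\Delta}{\lambda(d)}-1-\lambda(z)(2d-\Delta)-\tfrac12(2d-\Delta)^2 .
\]
Since $\lambda(z)>z>\Delta$ and $\lambda$ is increasing, for $d\ge\Delta/2$ we have
\[
D'(d)\le\frac1{\lambda(0)}-2\lambda(0)<0 .
\]
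Hence, if $D(d_0)>0>D(d_0+0.02)$ for some $d_0\ge\Delta/2$, then
\[
\sup_{d\ge\Delta/2} Q(d)\le Q(d_0)+0.02\,\phi(d_0)D(d_0).
\]
Evaluating $D$ and \eqref{eq:Q} gives the following rounded values.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$\alpha$&$\beta$&$\lambda(z)$&$\Delta$&$d_0$&$D(d_0)$&$D(d_0+0.02)$&$Q(d_0)$\\
\midrule
0.01 &1/6&2.6652&1.3589&0.76&0.104&$-0.013$&0.973\\
0.025&1/4&2.3378&1.2855&0.70&0.084&$-0.016$&0.972\\
0.05 &1/3&2.0627&1.2141&0.64&0.058&$-0.027$&0.974\\
\bottomrule
\end{tabular}
\end{center}
In each row, $\sup Q<0.98$.
\qed

\medskip
{\noindent\bf Proof of Lemma \ref{lem:window}.}
Assume $Y\le3z$. By Lemma~\ref{lem:basic}, $R(p)\ge\Pb(3z)$ on $\cW$. The part of $\cW$ below $\Pb(4z)$ therefore contributes at most
\[
\Pb(4z)/\Pb(3z)\le e^{-3z^2}\le\alpha
\]
to $X$. Here we used \eqref{eq:haz} and the bound
\begin{equation}\label{eq:log}
-\log\Pb(x)\le\log2+x+x^2/2,\qquad x\ge0 .
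\end{equation}
Let $\cW'=\cW\cap[\Pb(4z),\alpha]$. Since $R(p)\ge p$ on $\cW$, it suffices to prove
\begin{equation}\label{eq:short}
\int_{\cW'}\frac{dp}{p}\le2016z^2T .
\end{equation}
If $T>1/6$, the integral is at most $\log\{\alpha/\Pb(4z)\}\le3z(4z+1)\le90z^2T$. So assume $T\le1/6$.

Fix $p\in\cW'$, and put $x=z(p)$, $t=R(p)$ and $b=z(t)$. Then $z\le x\le4z$ and $z\le b\le3z$. The set $K=\{l:\rho_lx+s_l\xi_l\ge b\}$ satisfies $\alpha\sum_{l\in K}\pi_l=t$. Let
\[
K'=\{l\in K:\ s_l\xi_l<b-1/(4z)\}.
\]
Every $l\in K\setminus K'$ has $\xi_l\ge b-1/(4z)>0$. By \eqref{eq:haz},
\[
\Pb(3z)\le\Pb\big(b-1/(4z)\big)\le t\,e^{(3z+1)/(4z)}\le3t .
\]
The definition of $T$ now gives $\alpha\sum_{l\in K\setminus K'}\pi_l\le3Tt$, that is,
\begin{equation}\label{eq:mass}
\alpha\sum_{l\in K'}\pi_l\ge(1-3T)t .
\end{equation}
Every $l\in K'$ has $\rho_lx>1/(4z)$, and hence $\rho_l>1/(16z^2)$. In particular, no member of $K'$ is discordant.

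Now increase $Z_i$ from $x$ to $x'=x+96zT$, and let $p'=\Pb(x')$. Each $l\in K'$ then has $Z_l\ge b+6T/z$. By \eqref{eq:haz}, its p-value is at most $te^{-6T}\le(1-3T)t$. Together with \eqref{eq:mass}, this yields
\[
R^+(p')\ge(1-3T)t\ge p\,e^{-6T}\ge p' ,
\]
where the last step uses $p'\le p\,e^{-96z^2T}$.

Since $R^+$ is nonincreasing, no point of $\cW$ lies in $(0,p']$. Moreover $x'\le20z$, so
\[
\log(p/p')\le96zT\,\lambda(x')\le2016z^2T .
\]
As $p\in\cW'$ was arbitrary, the logarithms of any two points of $\cW'$ differ by at most $2016z^2T$. This proves \eqref{eq:short}.

Finally, $T\le\alpha\sum_l\pi_l/\max\{\Pb(\xi_l),\Pb(3z)\}$, and each $\Pb(\xi_l)$ is uniform. By \eqref{eq:log},
\[
\EE T\le\alpha\{1-\log\Pb(3z)\}\le10\alpha z^2,
\]
which gives the second assertion.
\qed

\medskip
{\noindent\bf Proof of Theorem \ref{thm:main}.}
Let $\beta=\kappa\alpha$. We verify \eqref{eq:goal} for all $z$ above a threshold that depends only on $\kappa$. As before, we may assume $q=\Pb(u)$ with $u$ real.

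\emph{Case 1: $q\ge2C_1\alpha z^4$.}
Since $c\le z$, inequality \eqref{eq:odds} gives $\PP(Y\ge y,\,Y^-<c)\le2q\,\Pb((y-z)/2)$ for $y\ge z$. Hence
\[
\EE\big[g(Y)\one\{Y>3z,\ Y^-<c\}\big]
\le2q\Big\{g(3z)\Pb(z)+\int_{3z}^\infty(y+1)\,\Pb\Big(\frac{y-z}2\Big)dy\Big\}
\le C_2\alpha z^2q
\]
for an absolute constant $C_2$. The last step uses $g(3z)\le1+2z(3z+1)$ and $\Pb((y-z)/2)\le\alpha e^{-z(y-3z)/2}$, both of which follow from \eqref{eq:haz}.

Combining this with \eqref{eq:g} and Lemma~\ref{lem:window}, we get
\[
\EE\big[X\one\{Y^-<c\}\big]\le C_1\alpha z^4+C_2\alpha z^2q\le\big(\tfrac12+C_2\alpha z^2\big)q .
\]
This is at most $q$ for large $z$, because $\alpha z^2\to0$.

\emph{Case 2: $q<2C_1\alpha z^4$.}
By \eqref{eq:haz}, $\Pb(z-1)\ge\alpha e^{z-1}$, which exceeds $2C_1\alpha z^4$ for large $z$. Thus $u\ge z-1$. Also
\[
\log\kappa=\int_c^z\lambda(x)\,dx\le(z+1)\Delta .
\]
For $\delta\ge0$, inequality \eqref{eq:haz} therefore gives
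\[
\Pb(u+\Delta+\delta)\le q\,e^{-(z-1)(\Delta+\delta)}\le q\,\kappa^{-(z-1)/(z+1)}e^{-(z-1)\delta}.
\]
Inequality \eqref{eq:A} holds without any condition on $Q$. Together with \eqref{eq:g}, it yields
\[
\EE\big[X\one\{Y^-<c\}\big]\le q\,\kappa^{-(z-1)/(z+1)}\Big\{1+\frac{z+1}{z-1}+\frac1{(z-1)^2}\Big\}.
\]
The factor multiplying $q$ depends only on $z$ and $\kappa$, and tends to $2/\kappa<1$ as $z\to\infty$.
\qed

\medskip
{\noindent\bf Proof of Theorem \ref{thm:lower}.}
Take $m/2$ copies of each of two standard normal variables $Z_1,Z_2$ with correlation $\rho=-1/z^2$, and put $s^2=1-\rho^2$. The test coincides with the test for $m=2$. All estimates below are for sufficiently large $z$.

The ratio of the joint density to $\phi(x)\phi(y)$ is
\[
L(x,y)=s^{-1}\exp\Big\{\frac{2\rho xy-\rho^2(x^2+y^2)}{2s^2}\Big\}.
\]
It decreases in both arguments on $[z,\infty)^2$, where $-\partial_xL\ge L/z$. On $[z,z+2/z]^2$ it converges uniformly to $e^{-1}$, so it is at least $1/4$ there.

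The untrimmed test satisfies
\begin{align*}
\PP(R>0)-\alpha&=\PP\big(P_1,P_2\in(\alpha/2,\alpha]\big)-\PP\big(P_1,P_2\le\alpha/2\big)\\
&=\int_0^{\alpha/2}\!\!\int_0^{\alpha/2}\Big\{L\big(z(p+\tfrac\alpha2),z(p'+\tfrac\alpha2)\big)-L\big(z(p),z(p')\big)\Big\}\,dp\,dp' .
\end{align*}
The integrand is nonnegative. For $p,p'\in(\alpha/4,\alpha/2]$, inequality \eqref{eq:haz} shows that all arguments lie in $[z,z+2/z]$ and that $z(p)-z(p+\alpha/2)\ge1/(2z)$. The integrand is then at least $1/(8z^2)$, so
\[
\PP(R>0)\ge\alpha+\frac{\alpha^2}{128z^2}.
\]

Let $\beta=10^{-6}\alpha/z^2$, so that $z\le c\le2z$. For $z\le x\le3z$,
\[
\PP(Z_2\le-c\mid Z_1=x)=\Pb\big((c-x/z^2)/s\big)\le\Pb(c-3/z)\le e^7\beta .
\]
Trimming therefore removes probability at most
\[
2\,\PP(Z_1\ge z,\ Z_2\le-c)\le2e^7\alpha\beta+2\Pb(3z)<\frac{\alpha^2}{128z^2}.
\]
Thus $\PP(\cT_{\alpha,\beta})>\alpha$, and the same holds for every smaller $\beta$. Since $z^2\le2\log(1/\alpha)$, we may take $\varepsilon_0=10^{-6}/2$.
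\qed

\medskip
{\noindent\bf Proof of Theorem \ref{thm:fwer}.}
Let $I_0=\{i:\theta_i\le0\}$, which we may assume to be nonempty. If the full sample is not trimmed, neither is the subvector indexed by $I_0$.

(a) A false rejection by the closed procedure requires the Simes test on $I_0$ to reject. It therefore implies the event $\cT_{\alpha,\beta}$ for that subvector, which has probability at most $\alpha$. When Theorem~\ref{thm:finite} is used, note that $\mathsf H_{|I_0|}\le\mathsf H_m$.

(b) Suppose a true null is rejected, and let $r=m-J+1$. Some true-null p-value is at most $\alpha/r$, and exactly $r'-1$ of them exceed $\alpha/r$, for some $r'\le r$. The $r'$th largest true-null p-value is then at most $\alpha/r'$. So the Hochberg procedure applied to $I_0$ alone also makes a rejection. By monotonicity, we may thus assume that all nulls are true and $\theta=0$. We may also assume $m\ge2$.

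We have $\one\{J\ge1\}=\sum_i\one\{J\ge1,\ P_i\le\alpha/(m-J+1)\}/J$. The proof of \eqref{eq:size} applies with $\pi_i=1/m$ and with $S$ replaced by
\[
\widetilde S=\int_0^\alpha\frac{\one\{J(p)\ge1,\ p\le\alpha/(m-J(p)+1)\}}{\alpha J(p)/m}\,dp ,
\]
where $J(p)$ is the value of $J$ when $Z_i=z(p)$.

If $Y<z$, all discordant p-values exceed $\alpha$ for every $p\le\alpha$, so $J(p)$ is nonincreasing. Since $\alpha/(m-J+1)\le\alpha J/m$ for $J\ge1$, the argument for \eqref{eq:mono} gives $\widetilde S\le1$.

In general, for $p\in(\alpha/(r+1),\alpha/r]$ the integrand vanishes unless $J(p)\ge m-r+1$. The range $p\le\alpha/m$ contributes at most one. Hence
\[
\widetilde S\le1+\sum_{r=1}^{m-1}\frac{m}{r(r+1)(m-r+1)}
\le2+\sum_{r=2}^{m-1}\frac1{(r+2)(m-r+1)}
\le2+\frac{2\mathsf H_m-17/6}{m+3}.
\]
The first bound is the constant that \citet{rs} obtained for these critical values under arbitrary dependence. The second uses $m/(m-r+1)=1+(r-1)/(m-r+1)$ and $(r-1)(r+2)\le r(r+1)$. The third follows from partial fractions and $\mathsf H_{m+1}+\mathsf H_{m-1}\le2\mathsf H_m$.

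The sequence $(m+3)/4-2\mathsf H_m+17/6$ has increments $1/4-2/(m+1)$. It is therefore smallest at $m=7$ and $m=8$, where it is positive. Thus $\widetilde S\le9/4$.

Inequality \eqref{eq:B} now holds for $\widetilde S$ with $B=9/4$. Since $\Pb(0.14)<0.4444<4/9$, its right side is at most one whenever $\Delta\ge0.28$.
\qed

\end{document}
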